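\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\equ}{\mathrm{equ}}

\begin{document}
\title[Cascade of phase shifts via scaling]{The cascade of phase shifts for the
semiclassical Hartree equation via scaling and Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

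\begin{abstract}
We give a short, self-contained proof of Masaki's theorem on the supercritical
semiclassical Hartree equation with focusing data. The theorem describes the
solution up to the final boundary layer before the focus, and exhibits a cascade
of phase shifts. We show by a scaling argument that the exact amplitude and phase
are obtained by evaluating one smooth map at four powers of the semiclassical
parameter. The cascade and the WKB approximation are then two instances of
Taylor's formula for this map. The same formula covers the supercritical WKB case.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We consider, for small $\eps>0$ and $x\in\R^n$, the Hartree equation
\begin{equation}\label{eq:hartree}
 i\eps\p_tu^\eps+\frac{\eps^2}{2}\Delta u^\eps
 =\lambda\eps^\al(K*|u^\eps|^2)u^\eps,\qquad
 u^\eps_{|t=0}=a_0(x)e^{-i\frac{|x|^2}{2\eps}},
\end{equation}
where $K(x)=|x|^{-\g}$. The rays of the linear equation meet at $(t,x)=(1,0)$.
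As for power nonlinearities \cite{HK,Ca00}, there are two thresholds. Away from
the focus the nonlinearity matters when $\al\le1$, and near the focus it matters
when $\al\le\g$. We are concerned with the supercritical caustic $\al<\g$,
studied for \eqref{eq:hartree} in \cite{Ma07,Ma09}. Carles \cite{Ca07} discovered,
for local nonlinearities, that in this regime infinitely many phase shifts appear
one after another as $t$ approaches $1$. Masaki \cite{Ma09} proved this for
\eqref{eq:hartree}, and found the profile of $u^\eps$ up to and including the
final layer, where $1-t$ is of order $\eps^{\al/\g}$. Our purpose is to give a
simpler proof of his theorem.

We begin with the same two reductions as \cite{Ca07,Ma09}. Put
\[
 \si=\eps^{\al/\g},\qquad h=\eps^{1-\al/\g},\qquad
 \tau=\frac{\si}{1-t},\qquad y=\frac{x}{1-t}.
\]
The conformal transform of \cite{Ca07},
\begin{equation}\label{eq:conformal}
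 u^\eps(t,x)=(1-t)^{-n/2}\,\psi^h(\tau,y)\,e^{i\frac{|x|^2}{2\eps(t-1)}},
\end{equation}
turns \eqref{eq:hartree} into
\begin{equation}\label{eq:psi}
 ih\p_\tau\psi^h+\frac{h^2}2\Delta\psi^h
 =\lambda\tau^{\g-2}(K*|\psi^h|^2)\psi^h,\qquad \psi^h_{|\tau=\si}=a_0 .
\end{equation}
Following Grenier \cite{Gr} (see \cite{Ge} for earlier work on analytic data), we
write $\psi^h=ae^{i\phi/h}$ with $a$ complex and $\phi$ real. For $c,\eta\ge0$,
let $S(c,\eta)$ denote the system
\begin{equation}\label{eq:S}
 \left\{\begin{aligned}
 &\p_\tau a+c\Big(\nabla\phi\cdot\nabla a+\frac12a\Delta\phi\Big)
   =\frac{i\eta}2\Delta a,\\
 &\p_\tau\phi+\frac c2|\nabla\phi|^2+\lambda\tau^{\g-2}K*|a|^2=0 .
 \end{aligned}\right.
\end{equation}
By substitution, $ae^{i\phi/h}$ solves \eqref{eq:psi} if $(a,\phi)$ solves
$S(1,h)$ and equals $(a_0,0)$ at $\tau=\si$.

Two points need care. The coefficient $\tau^{\g-2}$ is in general not smooth at
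$\tau=0$, and the initial time $\si$ tends to this singular time. The additional
parameter $c$ takes care of both, because a dilation of time changes nothing in
\eqref{eq:S} except $c$ and $\eta$.

\subsection{Main result I}
We keep the hypotheses and the function spaces of \cite{Ma09}.

\begin{assumption}\label{asmp}
$n\ge4$, $\lambda\in\R$, $\max(1,n/2-2)<\g\le n-2$, and
$a_0\in H^\infty=\bigcap_sH^s(\R^n)$.
\end{assumption}

For $s>n/2+1$, let $Y^s_{p,q}$ be the closure of $C_0^\infty(\R^n)$ in the norm
\[
 \norm{f}_{L^p}+\norm{\nabla f}_{L^q}+\norm{\nabla^2f}_{H^{s-2}} .
\]
Let $Y$ be the Fr\'echet space of real functions that belong to $Y^s_{p,q}$ for
all $s$, all $p\in(n/\g,\infty]$ and all $q\in(n/(\g+1),\infty]$, and let
$X=H^\infty\times Y$. A \emph{solution} on an interval $I$ is an element of
$C(I;X)$ that satisfies the equations integrated in time. We set
\[
 V=\frac{\lambda}{\g-1}K*|a_0|^2,\qquad
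 |J^\eps|^s=e^{i\frac{|x|^2}{2\eps(t-1)}}|(1-t)\nabla|^s
 e^{-i\frac{|x|^2}{2\eps(t-1)}} .
\]
The corrector of a solution $(b_0,\phi_0)$ of $S(1,0)$ is governed by
\begin{equation}\label{eq:lin}
 \left\{\begin{aligned}
 &\p_\tau b_\equ+\nabla\phi_\equ\cdot\nabla b_0+\nabla\phi_0\cdot\nabla b_\equ
  +\frac12b_\equ\Delta\phi_0+\frac12b_0\Delta\phi_\equ=\frac i2\Delta b_0,\\
 &\p_\tau\phi_\equ+\nabla\phi_0\cdot\nabla\phi_\equ
  +2\lambda\tau^{\g-2}K*\Re(\overline{b_0}\,b_\equ)=0 .
 \end{aligned}\right.
\end{equation}

\begin{theorem}[Masaki {\cite[Theorem 1.3]{Ma09}}]\label{thm:main}
Let Assumption \ref{asmp} hold and let $1\le\al<\g$. Put $\kappa=1$ if $\al=1$ and
$\kappa=0$ if $\al>1$. There exist $T>0$ independent of $\eps$, a solution
$(b_0,\phi_0)\in C([0,T];X)$ of $S(1,0)$ equal to $(a_0,0)$ at $\tau=0$, and a
solution $(b_\equ,\phi_\equ)\in C([0,T];X)$ of \eqref{eq:lin} equal to
$(0,\kappa V)$ at $\tau=0$, with the following properties.
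\begin{enumerate}
\item There are $\varphi_j\in Y$ such that, for every $N\ge1$,
\[
 \phi_0(\tau)=\sum_{j=1}^N\tau^{\g j-1}\varphi_j+o(\tau^{\g N-1})
 \quad\text{in $Y$ as $\tau\to0$.}
\]
\item Let $\Phi^\eps(t,x)=h^{-1}\phi_0(\tau,y)$ and
$A^\eps(t,x)=b_0(\tau,y)e^{i\phi_\equ(\tau,y)}$. For small $\eps$ the solution
$u^\eps$ of \eqref{eq:hartree} exists on $I_\eps=[0,1-T^{-1}\eps^{\al/\g}]$, and for
every $s\ge0$
\begin{equation}\label{eq:asymp}
 \lim_{\eps\to0}\,\sup_{t\in I_\eps}\Big\lVert|J^\eps|^s\Big(u^\eps e^{-i\Phi^\eps}
 -\frac{A^\eps}{(1-t)^{n/2}}\,e^{i\frac{|x|^2}{2\eps(t-1)}}\Big)\Big\rVert_{L^2}=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The $j$-th term in (1) contributes $\eps^{\al j-1}(1-t)^{1-\g j}\varphi_j(y)$ to
$\Phi^\eps$. It reaches order one when $1-t\sim\eps^{(\al j-1)/(\g j-1)}$. This is
the cascade of phase shifts.
\end{remark}

\begin{remark}
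The solution $u^\eps$ is unique among bounded functions in $C(I_\eps;L^2)$. Indeed,
$K\in L^1+L^\infty$, so by Young's inequality $f\mapsto(K*|f|^2)f$ is Lipschitz for
the $L^2$ norm on bounded subsets of $L^2\cap L^\infty$. Duhamel's formula and
Gronwall's lemma then give uniqueness. It therefore suffices to construct one
solution.
\end{remark}

\subsection{Main result II}
We deduce Theorem \ref{thm:main} from an exact representation of the solution. A map
from a compact box in $\R^d$ to a Fr\'echet space is called \emph{smooth} if it is
$C^\infty$ in the interior and all its derivatives extend continuously to the box.
Taylor's formula then holds on the closed box, in every seminorm.

\begin{theorem}\label{thm:G}
Let Assumption \ref{asmp} hold. There exist $T,r>0$ and a smooth map
\[
 G:[0,1]^2\times[0,r]^3\to C([0,T];X)
\]
such that $G(c,\eta,z)$ solves $S(c,\eta)$,
\begin{equation}\label{eq:Gdata}
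 G(c,\eta,z_1,0,0)_{|\tau=0}=(a_0,z_1V),
\end{equation}
and, for every $\al\in(0,\g)$ and all small $\eps$, the solution
\begin{equation}\label{eq:exact}
 (a^h,\phi^h):=G(1,h,\si^{\g-1},\si^\g,h\si)
\end{equation}
of $S(1,h)$ equals $(a_0,0)$ at $\tau=\si$.
\end{theorem}

Section \ref{sec:summary} compares our argument with the earlier one. Section
\ref{sec:pre} contains all the estimates, and Section \ref{sec:proof} proves the two
theorems. The case $\al<1$ is treated in Section \ref{sec:ss}.

\section{Summary and relation to earlier work}\label{sec:summary}

The only earlier proof of Theorem \ref{thm:main} that we know is the one in
\cite{Ma09}, whose statements we number as in the arXiv version. It rests on an
existence and convergence result for a general system with variable coefficients and
forcing terms (Proposition 3.5 there). The details of that result are referred to
\cite{CM}, where one passes to the limit in a mollified system by compactness and
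then recovers continuity in time. The general result is applied to the solution and
again to its difference quotient in $h$. The cascade requires a separate induction
on explicit remainder identities (Proposition 4.2 there), and $\al<1$ requires
another induction.

Here we solve only \eqref{eq:S}, and prove one thing about it: solutions depend
smoothly on parameters. This replaces the steps above as follows.
\begin{itemize}
\item \emph{Existence.} The mollification scale is one of the parameters. The bounds
on parameter derivatives therefore give the limit as well, with no compactness
argument.
\item \emph{The cascade.} By scaling, $\tau^{1-\g}\phi_0(\tau)$ is a smooth function
of $\tau^\g$. No remainder has to be computed.
\item \emph{The moving initial time.} We solve backwards from $\si$ to $0$. By scaling
again, the resulting data at $\tau=0$ are smooth in $(\si^{\g-1},\si^\g,h\si)$. The
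corrector is then a derivative of $G$, so no linearized system has to be solved.
\end{itemize}

Several ingredients are known. That the Hartree term is a semilinear perturbation of
Grenier's system is due to Alazard and Carles \cite{AC} and to Carles and Masaki
\cite{CM}. In particular \eqref{eq:K} and the energy estimate below are essentially
in \cite{CM}, which also gives expansions to all orders when the initial time is
fixed; see \cite{Ma09b} for longer times. Mollification combined with energy estimates
is classical \cite{Maj}. Turning time into a parameter by a dilation is a standard
device for ordinary differential equations \cite{Ro}. Differentiation with respect
to a regularization scale is used in \cite{IT}, where the data are regularized. None
of these works is needed below. We use only the inequalities of H\"older, Young,
Sobolev and Gronwall, the Fourier transform, and ordinary differential equations in
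a Banach space. The breakdown results of \cite{Ma09} are independent of Theorem
\ref{thm:main} and are not discussed.

\section{Preliminary results}\label{sec:pre}

Fix an integer $m>n/2+1$. In this section Sobolev indices are integers. We write
$\pair{f,f'}_s=\Re\sum_{|\beta|\le s}\int\p^\beta f\cdot\overline{\p^\beta f'}$, and
$\norm{\cdot}_s$ for the associated $H^s$ norm.

\subsection{The space $Y$}
For a real $\omega\in H^\infty$ we always denote by $v$ the field
$\nabla\Delta^{-1}\omega$, that is, $\hat v=-i\xi|\xi|^{-2}\hat\omega$. Likewise $v'$
corresponds to $\omega'$. Plancherel's theorem, Sobolev's inequality and
$|\xi|^{-1}\in L^2_{\rm loc}$ give
\begin{equation}\label{eq:v}
 \norm{\nabla v}_s=\norm{\omega}_s,\qquad
 \norm{v}_{L^{2n/(n-2)}}+\norm{v}_{L^\infty}\lesssim\norm{\omega}_m .
\end{equation}
If $\phi\in Y$ and $\omega=\Delta\phi$, then $v=\nabla\phi$, by density of test
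functions. Also, $Y$ embeds continuously in every $W^{s,\infty}$.

The symbol of $\nabla^2K*$ is bounded by $C|\xi|^{\g+2-n}$. This is square integrable
on $|\xi|\le1$ because $\g>n/2-2$, and bounded on $|\xi|\ge1$ because $\g\le n-2$.
Hence
\begin{equation}\label{eq:K}
 \norm{\nabla^2K*\rho}_s\lesssim\norm{\rho}_{L^1}+\norm{\rho}_s .
\end{equation}

\begin{lemma}\label{lem:Y}
The bilinear maps $(\omega,\omega')\mapsto v\cdot v'$ and
$(a,a')\mapsto K*\Re(a\overline{a'})$ are continuous from $H^\infty\times H^\infty$
to $Y$.
\end{lemma}

\begin{proof}
Let $p>n/\g\ge n/(n-2)$ and $q>n/(\g+1)\ge n/(n-1)$. By \eqref{eq:v} and H\"older's
inequality, we control $v\cdot v'$ in $L^{n/(n-2)}\cap L^\infty$ and its gradient in
$L^{n/(n-1)}\cap L^\infty\cap H^s$. For the second map use $K\in L^1+L^p$,
$\nabla K\in L^1+L^q$, Young's inequality and \eqref{eq:K}. Thus both maps are bounded
for each $Y^s_{p,q}$ norm.

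That their values are limits of test functions need only be checked on a dense set.
If $\hat\omega,\hat\omega'\in C_0^\infty(\R^n\setminus\{0\})$, then $v\cdot v'$ is a
Schwartz function. If $a,a'\in C_0^\infty$, then
$\p^\beta K*(a\overline{a'})=O(|y|^{-\g-|\beta|})$ at infinity. In both cases smooth
truncations converge in $Y^s_{p,q}$.
\end{proof}

\subsection{The energy estimate}
Let $0\le c,\eta\le1$. If $(a,\phi)$ solves $S(c,\eta)$, then
$U=(a,\omega)=(a,\Delta\phi)$ solves
\begin{equation}\label{eq:U}
 \p_\tau U=\eta LU+B(U,U),
\end{equation}
where $LU=(\frac i2\Delta a,0)$ and
\[
 B(U,U')=-c\,v\cdot\nabla U'-\Big(\frac c2\,\omega a',\
 c\sum_{j,k}\p_jv_k\,\p_jv'_k+\lambda\tau^{\g-2}\Delta K*\Re(a\overline{a'})\Big).
\]
Note that $\pair{LU,U}_s=0$. Put $g(\tau)=1+\tau^{\g-2}$, which is integrable at $0$
since $\g>1$.

\begin{lemma}\label{lem:B}
For $s\ge m$ and $U,U'\in H^\infty$,
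\begin{align}
 \norm{B(U,U')}_s&\lesssim g\,\norm{U}_s\norm{U'}_{s+1},\label{eq:B1}\\
 |\pair{B(U,U'),U'}_s|&\lesssim
 g\,\big(\norm{U}_m\norm{U'}_s+\norm{U}_s\norm{U'}_m\big)\norm{U'}_s.\label{eq:B2}
\end{align}
\end{lemma}

\begin{proof}
For $|\beta|+|\beta'|\le k$ we have
\[
 \norm{\p^\beta f\,\p^{\beta'}f'}_{L^2}\lesssim
 \norm{f}_{m-1}\norm{f'}_k+\norm{f}_k\norm{f'}_{m-1}.
\]
This is Young's inequality on the Fourier side, since
$|\xi|^{|\beta|}|\xi'|^{|\beta'|}\le(1+|\xi|)^k+(1+|\xi'|)^k$ and
$\norm{\hat f}_{L^1}\lesssim\norm{f}_{m-1}$. Let $|\beta|\le s$ and expand
$\p^\beta B(U,U')$ by Leibniz's rule. Apply the product estimate with
$(f,f',k)=(\nabla v,\nabla U',s-1)$ to the transport terms in which $v$ is
differentiated. Apply it with $k=s$ to the other three products, using \eqref{eq:K}
for the last. We obtain
\[
 \norm{\p^\beta B(U,U')+c\,v\cdot\nabla\p^\beta U'}_{L^2}
 \lesssim g\,\big(\norm{U}_m\norm{U'}_s+\norm{U}_s\norm{U'}_m\big).
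\]
Now \eqref{eq:B1} follows from $\norm{v}_{L^\infty}\lesssim\norm{U}_m$, and
\eqref{eq:B2} from $\pair{v\cdot\nabla f,f}_0=-\frac12\int\omega|f|^2$.
\end{proof}

\subsection{Existence and smooth dependence}

\begin{proposition}\label{prop}
Let $z\mapsto(a_*,\phi_*)\in X$ be smooth on a compact box $Q$, possibly a point.
There is $T\in(0,1]$ such that, for any fixed $\tau_*\in[0,T]$, the system $S(c,\eta)$
has a solution on $[0,T]$ equal to $(a_*,\phi_*)$ at $\tau_*$, and this solution is a
smooth function of $(c,\eta,z)\in[0,1]^2\times Q$ with values in $C([0,T];X)$.
Moreover, two solutions of $S(c,\eta)$ on an interval coincide if they agree at one
time.
\end{proposition}

\begin{proof}
{\bf Step 1}. Let $M=e^{\delta\Delta}$, and let $\zeta=(\delta,c,\eta,z)$ range over the
interior of the box $[0,1]^3\times Q$. Consider
\begin{equation}\label{eq:reg}
 \p_\tau U=L_\zeta U+B_\zeta(U,U),\qquad U(\tau_*)=(a_*,\Delta\phi_*),
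\end{equation}
with $L_\zeta=\eta MLM$ and $B_\zeta(U,U')=MB(MU,MU')$. Since $M$ is a symmetric
contraction of $H^s$, the operator $L_\zeta$ is skew and $B_\zeta$ satisfies
\eqref{eq:B1} and \eqref{eq:B2} uniformly in $\zeta$. Since $M$ is smoothing,
\eqref{eq:reg} is an ordinary differential equation in each $H^s$, $s\ge m$. Its right
side is quadratic in $U$, smooth in $\zeta$ and integrable in $\tau$. By \eqref{eq:B2},
\[
 \Big|\frac{d}{d\tau}\norm{U}_s^2\Big|\le C_s\,g\,\norm{U}_m\norm{U}_s^2 .
\]
The case $s=m$ gives $T$, independent of $\zeta$ and $\tau_*$, such that $\norm{U}_m$ is
uniformly bounded on $[0,T]$. Gronwall's lemma then bounds every $\norm{U}_s$ on the same
interval. So $U$ exists on $[0,T]$, and by the usual theorem on parameters it is a
$C^\infty$ function of $\zeta$ with values in $C([0,T];H^s)$.

{\bf Step 2}. We claim that every $W=\p_\zeta^\nu U$ is bounded in every $C([0,T];H^s)$,
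uniformly in $\zeta$. We use induction on $|\nu|$, the case $\nu=0$ being Step 1. For
$\nu\ne0$, differentiating \eqref{eq:reg} gives
\[
 \p_\tau W=L_\zeta W+B_\zeta(U,W)+B_\zeta(W,U)+R .
\]
Here $R$ is a finite sum of $\zeta$-derivatives of $L_\zeta$ and $B_\zeta$, applied to
$\zeta$-derivatives of $U$ of order less than $|\nu|$. As $\p_\delta M=\Delta M$, each of
these operators loses only finitely many space derivatives, with bounds uniform in
$\zeta$. The induction hypothesis holds for all Sobolev indices, so
$\norm{R}_s\lesssim g$. Applying \eqref{eq:B2} to $B_\zeta(U,W)$ and \eqref{eq:B1} to
$B_\zeta(W,U)$, we get
\[
 \Big|\frac{d}{d\tau}\norm{W}_s^2\Big|\lesssim g\,(1+\norm{W}_s^2).
\]
Since $W(\tau_*)$ is bounded, the claim follows from Gronwall's lemma.

{\bf Step 3}. By Step 2, $U$ and all its $\zeta$-derivatives are Lipschitz in $\zeta$.
Hence $U$ extends to a smooth map on the closed box, with values in
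$C([0,T];H^\infty)$. On the face $\delta=0$ the integral form of \eqref{eq:reg} becomes
that of \eqref{eq:U}. On this face write $U=(a,\omega)$ and define
\begin{equation}\label{eq:phi}
 \phi(\tau)=\phi_*-\int_{\tau_*}^\tau
 \Big(\frac c2|v|^2+\lambda\tau_1^{\g-2}K*|a|^2\Big)\,d\tau_1 .
\end{equation}
By Lemma \ref{lem:Y}, $\phi$ is a smooth function of $(c,\eta,z)$ with values in
$C([0,T];Y)$. The second component of \eqref{eq:U} says that $\Delta\phi=\omega$. Thus
$\nabla\phi=v$, and $(a,\phi)$ solves $S(c,\eta)$.

Finally, the difference $W=U-U'$ of two solutions of \eqref{eq:U} satisfies
$\p_\tau W=\eta LW+B(U,W)+B(W,U')$, so
$|\frac{d}{d\tau}\norm{W}_m^2|\lesssim g\norm{W}_m^2$ by Lemma \ref{lem:B}. Together with
\eqref{eq:phi}, this gives uniqueness.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:G}}\label{sec:proof}

\subsection{Strategy}
For $\theta>0$ define the dilation
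\[
 D_\theta(a,\phi)(\tau)=\big(a(\theta\tau),\,\theta^{1-\g}\phi(\theta\tau)\big).
\]
Substitution in \eqref{eq:S} shows that, for any $\ell>0$,
\begin{equation}\label{eq:scaling}
 \begin{aligned}
 &(a,\phi)\text{ solves $S(c,\eta)$ on }[0,\theta\ell]\\
 &\qquad\iff D_\theta(a,\phi)\text{ solves $S(\theta^\g c,\theta\eta)$ on }[0,\ell].
 \end{aligned}
\end{equation}
A problem on a short interval is thus a problem on a fixed interval with small
parameters, in which solutions are smooth by Proposition \ref{prop}. We apply this first
to $[0,\si]$ and then to $[0,\tau]$.

\subsection{Construction of the amplitude and the phase}

\begin{proof}[Proof of Theorem \ref{thm:G}]
Apply Proposition \ref{prop} to the fixed data $(a_0,0)$. Call the resulting time $T_1$,
take $\tau_*=T_1$, and apply $D_{T_1}$. With $r=T_1^\g\le T_1$, we obtain for each
$(c,\eta)\in[0,r]^2$ a solution $Z_{c,\eta}$ of $S(c,\eta)$ on $[0,1]$ with
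$Z_{c,\eta}(1)=(a_0,0)$. Its initial value
\[
 \big(A(c,\eta),\Psi(c,\eta)\big):=Z_{c,\eta}(0)
\]
is smooth in $(c,\eta)$. The system $S(0,0)$ reads $\p_\tau a=0$,
$\p_\tau\phi=-\lambda\tau^{\g-2}K*|a|^2$. Hence $A(0,0)=a_0$ and $\Psi(0,0)=V$.

Apply Proposition \ref{prop} again, now with $\tau_*=0$ and the data
\[
 \big(A(z_2,z_3),\,z_1\Psi(z_2,z_3)\big),\qquad z\in[0,r]^3 .
\]
This defines $T$ and $G$, and \eqref{eq:Gdata} holds.

Let $\eps$ be so small that $\si\le T$ and $z=(\si^{\g-1},\si^\g,h\si)\in[0,r]^3$. By
\eqref{eq:scaling}, $D_\si^{-1}Z_{\si^\g,h\si}$ solves $S(1,h)$ on $[0,\si]$. At $\tau=0$
it equals $(A(z_2,z_3),z_1\Psi(z_2,z_3))$, so by uniqueness it is the restriction of
$G(1,h,z)$. At $\tau=\si$ it equals $(a_0,0)$.
\end{proof}

We now prove Theorem \ref{thm:main}. Define
\[
 (b_0,\phi_0)=G(1,0,0),\qquad
 (b_\equ,\phi_\equ)=(\p_\eta G+\kappa\,\p_{z_1}G)(1,0,0),
\]
where the last argument is $z=0$. Both pairs belong to $C([0,T];X)$, and the first solves
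$S(1,0)$. Differentiating the system $S(1,\eta)$ satisfied by $G(1,\eta,z)$ shows that the
second solves \eqref{eq:lin}. By \eqref{eq:Gdata}, their initial values are $(a_0,0)$ and
$(0,\kappa V)$.

\subsection{The cascade}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Let $F(c)\in Y$ be the phase component of $G(c,0,0)$ at time $T$. It is smooth on $[0,1]$.
For $0<\theta\le1$, both $D_\theta(b_0,\phi_0)$ and $G(\theta^\g,0,0)$ solve
$S(\theta^\g,0)$ on $[0,T]$ with the data $(a_0,0)$ at $\tau=0$, so they coincide.
Evaluating at time $T$ and taking $\theta=\tau/T$ gives
\[
 \phi_0(\tau)=(\tau/T)^{\g-1}F\big((\tau/T)^\g\big).
\]
Taylor's formula for $F$ at $0$ is the required expansion, with
\[
 \varphi_j=\frac{T^{1-\g j}}{(j-1)!}F^{(j-1)}(0)
\]
and a remainder $O(\tau^{\g(N+1)-1})$ in $Y$.
\end{proof}

\subsection{The WKB approximation}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
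The interval $t\in I_\eps$ corresponds to $\tau\in[\si,T]$. By Theorem \ref{thm:G},
$\psi^h=a^he^{i\phi^h/h}$ solves \eqref{eq:psi} there, so \eqref{eq:conformal} defines
$u^\eps$ on $I_\eps$. The small arguments in \eqref{eq:exact} are
\[
 (h,\si^{\g-1},\si^\g,h\si)=h\,(1,\ \eps^{\al-1},\ \eps^{\al-1}\si,\ \si).
\]
Since $\al\ge1$, Taylor's formula for $G$ at $(1,0,0)$ gives, in $C([0,T];X)$,
\[
 (a^h,\phi^h)=(b_0,\phi_0)+h(b_\equ,\phi_\equ)+O(h\mu),\qquad
 \mu:=h+\si+|\eps^{\al-1}-\kappa|\to0 .
\]
As $Y$ embeds in every $W^{s,\infty}$, it follows that
\[
 w:=a^he^{i(\phi^h-\phi_0)/h}-b_0e^{i\phi_\equ}=O(\mu)
 \quad\text{in }C([0,T];H^\infty).
\]
By \eqref{eq:conformal} and the change of variable $y=x/(1-t)$, the norm in
\eqref{eq:asymp} equals $\norm{|\nabla|^sw(\tau)}_{L^2}$. It is therefore $O(\mu)$,
uniformly for $t\in I_\eps$.
\end{proof}

\section{The supercritical WKB case}\label{sec:ss}

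Theorem \ref{thm:G} does not require $\al\ge1$. For smaller $\al$ one keeps more terms of
the same Taylor series. Let $\phi_{jk}$ be the phase component of
$\frac1{j!\,k!}\p_{z_1}^j\p_{z_2}^kG(1,0,0)$, so that $\phi_{00}=\phi_0$.

\begin{corollary}
Let Assumption \ref{asmp} hold and let $0<\al<1$. Then \eqref{eq:asymp} holds with
$A^\eps$ defined as before, with $\kappa=0$, and with
\[
 \Phi^\eps(t,x)=\frac1h\sum_{\substack{j,k\ge0\\ (\g-1)j+\g k\le\g/\al-1}}
 \si^{(\g-1)j+\g k}\,\phi_{jk}(\tau,y).
\]
\end{corollary}

\begin{proof}
Since $h\si=o(h)$ and $\si\to0$, \eqref{eq:exact} gives
\[
 (a^h,\phi^h)=G(1,0,\si^{\g-1},\si^\g,0)+h\,\p_\eta G(1,0,0)+o(h).
\]
Expand the first term on the right in $(z_1,z_2)$ to high order. Because
$h=\si^{\g/\al-1}$, the remainder and the monomials omitted from the sum are $o(h)$. Hence
$a^h\to b_0$ in $C([0,T];H^\infty)$ and $\phi^h/h-\Phi^\eps\to\phi_\equ$ in $C([0,T];Y)$,
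where $\Phi^\eps$ is read as a function of $(\tau,y)$. We conclude as above.
\end{proof}

This is a counterpart of \cite[Theorem 5.1]{Ma09}. The correctors are normalized
differently: ours are evaluated at time $\tau$, and those of \cite{Ma09} at time
$\tau-\si$.

\end{document}
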